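\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the connectedness of isoperiodic sets of abelian differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calsamiglia, Deroin and Francaviglia that the period map on the Hodge bundle over Torelli space has connected fibers over all periods of primitive degree at least three. The proof uses smooth curves only. The Lefschetz-type theorem of the original proof is replaced by an argument on groups generated by transpositions, and its longest case analysis is removed by allowing handles of volume zero.
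\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
An abelian differential on a curve of genus $g\geq 2$ can be deformed without changing its integrals over closed cycles, by moving its zeros relative to each other. These deformations sweep out the leaves of the isoperiodic foliation of the Hodge bundle. Calsamiglia, Deroin and Francaviglia proved in \cite{CDF} that, apart from double coverings of elliptic curves, two homologically marked differentials with the same periods can always be deformed into each other in this way. This is the basis of their transfer principle, which deduces the leaf closures and the ergodicity of the foliation from Kapovich's analysis \cite{Kap} of the action of $\mathrm{Sp}(2g,\Z)$ on periods.

Most of \cite{CDF} is devoted to the proof of the connectedness theorem. The purpose of this paper is to prove the same statement in a few pages, by cutting and pasting translation surfaces.

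\subsection{Statement of results}
A \emph{symplectic module} of genus $g$ is a free $\Z$-module $H$ of rank $2g$ with a unimodular alternating form $a\cdot b$. A \emph{marking} of a smooth compact curve $C$ is a symplectic isomorphism $m:H\to H_1(C,\Z)$. Isomorphism classes of marked curves form the Torelli space $\mathcal S_g$. On its Hodge bundle we have the period map
\[
\per:\Omega\mathcal S_g\to \mathrm{Hom}(H,\C),\qquad \per(C,m,\omega)(a)=\int_{m(a)}\omega .
\]

\begin{definition}
The \emph{volume} of $p\in\mathrm{Hom}(H,\C)$ is $\vol(p)=\sum_j\Im\big(\overline{p(a_j)}\,p(b_j)\big)$, where $\{a_j,b_j\}$ is any symplectic basis. If $\vol(p)>0$, the \emph{primitive degree} $\deg p$ is $\vol(p)/\mathrm{area}(\C/p(H))$ when $p(H)$ is a lattice, and $\infty$ otherwise.
\end{definition}

If $p$ is the period of $(C,m,\omega)$ and $\omega\neq0$, then $\vol(p)$ is the area of the flat metric $|\omega|$. When finite, $\deg p$ is the degree of the branched covering $C\to\C/p(H)$ given by integration.

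\begin{theorem}[{\cite[Theorem 1.2]{CDF}}]\label{t:main}
Let $g\geq 2$ and let $p\in \mathrm{Hom}(H,\C)$ satisfy $\vol(p)>0$ and $\deg p\geq 3$. Then $\per^{-1}(p)$ is non-empty and connected.
\end{theorem}

Besides the standard cut-and-paste operations on translation surfaces, we use three classical results: period coordinates on strata, Masur's theorem on the existence of a cylinder, and the description of the Torelli map in genus two and three. They are stated in subsections \ref{ss:forms} and \ref{ss:siegel}. No result of \cite{CDF} is used.

\subsection{Strategy of the proof of Theorem \ref{t:main}}
We argue by induction on the genus. One can raise the genus of a translation surface by one, either by gluing in a slit torus or by cross-gluing two parallel slits. The homological trace of such an operation is called a \emph{handle}, and the handle is \emph{good} if the surface of lower genus has primitive degree at least three. For $g\geq 4$ we prove three statements.
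\begin{enumerate}
\item Every component of $\per^{-1}(p)$ contains a form that carries a good handle.
\item All the forms that carry a given good handle lie in one component.
\item This component does not depend on the handle.
\end{enumerate}
This is the plan of \cite{CDF}, with short slits in the place of nodes, so that we need neither the augmented Torelli space nor the local study of its boundary \cite[Section 4]{CDF}. The main simplifications are in (2) and (3).

Statement (2) requires the connectedness of a space of forms with two marked points and a prescribed relative period. In \cite[Section 7]{CDF} this rests on Simpson's Lefschetz theorem \cite{Sim}, Picard--Lefschetz theory, a singular bordification, and a computation of the monodromy of zeros that uses Ratner's theorem. We observe that on a generic \emph{fixed} surface the space of such pairs of points is already connected. The reason is that the monodromy of the developing map is generated by equivariant transpositions, and is transitive on pairs as soon as there are three sheets (Lemma \ref{l:pairs}).

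For (3), two handles are compared by means of a small third one, orthogonal to both. When many periods are collinear there may be no such handle of positive volume, which leads in \cite[Section 8]{CDF} to a discussion according to the ranks of $p$ on real lines. We allow the auxiliary handle to have volume zero. The collinear configurations then need no separate treatment, and a single lemma (Lemma \ref{l:bridge}) serves for both injective and non-injective periods.

\subsection{Notes and references}
Several arguments besides the general plan are adapted from \cite{CDF}. These are the degeneration by Schiffer variations starting from Masur's cylinder, the way of leaving double coverings (Corollary \ref{c:good}), the density of volumes (Lemma \ref{l:dense}), and the use of Euclid's algorithm in an isotropic submodule of $\ker p$. The description of the fibers in genus two and three as slices of Siegel space is due to McMullen \cite{McM14}. In genus three it determines the fiber only up to a double cover; a similar point is dealt with in \cite{CD} for meromorphic forms. The non-emptiness of the fibers is a theorem of Haupt \cite{Hau}, which we reprove along the way.

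Winsor \cite{Win21} proved connectedness results for typical periods in many strata. His proof already avoids the boundary of moduli space, by using connected sums with tori, and it also compares two tori through a third one of small area. The surgery that adds a handle of volume zero is a degenerate case of the bubbling of a handle in \cite{KZ}. Surgeries of this kind are used in \cite{CFG,CF} to realize periods of meromorphic differentials. The last step of Lemma \ref{l:pairs} is modelled on the classical fact that a transitive group of permutations of a finite set that is generated by transpositions is the full symmetric group.

The dynamical consequences of Theorem \ref{t:main} can also be reached by other routes. Hamenst\"adt \cite{Ham} proved ergodicity directly, and Winsor obtained the leaf closures from the theorems of Eskin, Mirzakhani and Mohammadi; see the account in \cite[Section 1]{Win26}. We know of no earlier proof of Theorem \ref{t:main} for all periods other than that of \cite{CDF}.

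\subsection{Organization of the paper}
Section \ref{s:algebra} contains the linear algebra. Statements (1) and (2) are proved in sections \ref{s:surgeries} and \ref{s:onehandle}. Section \ref{s:low} treats genus two and three, and section \ref{s:connect} proves (3) and concludes.

\section{Period homomorphisms and handles}\label{s:algebra}

\subsection{Handles}
Throughout the paper $p:H\to\C$ has positive volume. Its image then spans $\C$ over $\R$, so $\deg p=\infty$ exactly when $p(H)$ has rank at least three. The degree does not decrease when the volume or the image increases.

A \emph{plane} is a submodule $V=\langle a,b\rangle$ with $a\cdot b=1$. We have $H=V\oplus V^\perp$, and we write $\vol(V)$ for $\vol(p|_V)$. Recall that any basis of a primitive isotropic submodule is part of a symplectic basis.

\begin{definition}
A \emph{handle} of $p$ is a submodule $h\subset H$ of one of the following two types:
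\begin{itemize}
\item (\emph{separating}) a plane with $0<\vol(h)<\vol(p)$;
\item (\emph{non-separating}) $h=\Z a$ with $a\in\ker p$ primitive; we then write $a$ for $h$.
\end{itemize}
We denote by $p_h$ the homomorphism induced by $p$ on $h^\perp/(h\cap h^\perp)$, a symplectic module of genus $g-1$. The handle is \emph{good} if $\deg p_h\geq 3$.
\end{definition}

The image of $p_h$ is $p(h^\perp)$. Its volume is $\vol(p)-\vol(h)$ in the separating case and $\vol(p)$ in the non-separating case.

\begin{lemma}\label{l:basic}\
\begin{enumerate}
\item The orthogonal of any $k<g$ elements of $H$ contains a plane.
\item If $\deg p<\infty$ and $g\geq3$, or if $\deg p=1$ and $g\geq 2$, then $\ker p$ contains a plane.
\item If $a$ is a primitive element of a plane contained in $\ker p$, then $\deg p_a=\deg p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first element lies in a plane $V$. Project the others to $V^\perp$ and use induction.

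(2) Let $\lambda,\mu$ be a positive basis of the lattice $p(H)$ and write $p(x)=(u\cdot x)\lambda+(v\cdot x)\mu$ with $u,v\in H$. Then $\ker p=\langle u,v\rangle^\perp$, and the formula for the volume shows that $\deg p$ is the integer $u\cdot v$. If $g\geq 3$ apply (1). If $u\cdot v=1$, then $\ker p$ is symplectic of genus $g-1$.

(3) In this case $p(a^\perp)=p(H)$.
\end{proof}

\subsection{Volumes of planes and existence of handles}

\begin{lemma}\label{l:dense}
Let $P\subset H$ be a submodule of rank at least five on which $p$ is injective.
\begin{enumerate}
\item There is a real line $\ell_P\subset \C$ through $0$ with the following property. If $u,v\in P$ satisfy $u\cdot v=1$ and $p(u)\notin\ell_P$, then the volumes of the planes of $P$ containing $u$ are dense in $\R$.
\item If $P$ contains a plane, then for every $\varepsilon>0$ it contains a plane $W$ with $0\leq\vol(W)<\varepsilon$.
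\end{enumerate}
\end{lemma}

\begin{proof}
Two submodules of corank at most two in $P$ meet non-trivially. Hence at most one real line has a preimage of corank at most two in $P$. Let $\ell_P$ be this line, or any line if there is none. For $e\in P\cap u^\perp$ we have
\[
\vol\langle u,v+e\rangle=\vol\langle u,v\rangle+\Im\big(\overline{p(u)}\,p(e)\big).
\]
The last term is a homomorphism in $e$. Its domain has corank one in $P$ and its kernel has corank at least three. So its image has rank at least two and is dense in $\R$. This gives (1). For (2), a plane of $P$ either has volume zero or has a basis element with period outside $\ell_P$.
\end{proof}

\begin{lemma}\label{l:exist}
If $g\geq 3$, then $p$ has a handle $h$ with $\deg p_h=\deg p$. If $\ker p\neq 0$, then $h$ can be chosen non-separating.
\end{lemma}

\begin{proof}
If $\deg p<\infty$, use items (2) and (3) of Lemma \ref{l:basic}. If $\deg p=\infty$, we need a handle such that $p(h^\perp)$ has rank at least three.

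Suppose $p$ is injective. Some plane has non-zero volume, so Lemma \ref{l:dense}(1) with $P=H$ provides a separating handle $h$. The rank of $p(h^\perp)$ is $2g-2\geq4$.

Suppose $\ker p$ is non-zero and isotropic. It is not Lagrangian, because $\vol(p)\neq 0$. So $p(H)$ has rank at least $g+1\geq 4$, and any primitive $a\in\ker p$ will do.

Suppose $\ker p$ is not isotropic, and take a primitive $a\in\ker p$ with $\ker p\not\subset a^\perp$. Then $a^\perp+\ker p$ has finite index in $H$, so $p(a^\perp)$ and $p(H)$ have the same rank.
\end{proof}

\section{Surgeries and degeneracy}\label{s:surgeries}

\subsection{Translation surfaces}\label{ss:forms}
A \emph{form} is a non-zero abelian differential, seen as a translation surface. A point is \emph{regular} if it is not a zero. The \emph{period} of a path is the integral of the form along it; periods of closed paths are \emph{absolute}. We use the following two results.

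\smallskip
\noindent\emph{Period coordinates} \cite{Mas82,Vee}. On the stratum of forms whose zeros have given orders, the periods of a basis of the homology relative to the zeros are local holomorphic coordinates.

\smallskip
\noindent\emph{Masur's theorem} \cite{Mas86}. Every form contains a cylinder of closed regular geodesics.

\smallskip
By the first result, $\per$ is a submersion at every form. So $\per^{-1}(p)$ is a complex manifold of dimension $2g-3$, and its components are open and path connected. Its intersection with a stratum of forms with $n$ zeros is locally parametrized by the periods of $n-1$ paths from one zero to the others. In particular the forms with simple zeros are dense in $\per^{-1}(p)$.

\subsection{Three surgeries}\label{ss:surgeries}
The following operations are standard, and their results depend continuously on their data; see \cite[Section 4]{KZ}, \cite[Sections 8 and 9]{EMZ} and \cite{McM13}.

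\smallskip
\noindent\textbf{Schiffer variations.}
Take $n\geq 2$ straight segments with the same period that issue from a zero $q$. Suppose that their interiors contain no zero, and that their endpoints are distinct from each other and from $q$. Cut along the segments, and glue together the two sides that bound each of the $n$ sectors at $q$. The endpoints merge into one zero, and $q$ splits into $n$ points whose cone angles are the angles of the sectors. The operation replaces a topological disc by a disc, so it preserves the marking and the absolute periods. Performing it on initial pieces of growing length gives a path in $\per^{-1}(p)$.

\smallskip
\noindent\textbf{Slit sums.}
Let $x\neq y$ be regular points, on one form or on two different forms. Let $v\in\C^*$ be such that the segments $x+[-1,1]v$ and $y+[-1,1]v$ are embedded, disjoint and free of zeros. Cut along both and glue the left side of each to the right side of the other. The slits become a \emph{seam}, that is, a pair of saddle connections with the same period going from a simple zero to another simple zero. A seam is a simple closed curve of period zero. Conversely, cutting a form along a seam and closing up the two boundary curves exhibits it as a slit sum. For given $x$ and $y$, the admissible vectors $v$ form a punctured star-shaped neighbourhood of $0$, hence a connected set.

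\begin{definition}
A form in $\per^{-1}(p)$ with marking $m$ \emph{carries} the handle $h$ if it has a seam that either cuts off a slit torus with homology $m(h)$, or is non-separating with a class generating $m(h)$.
\end{definition}

Undoing the slit sum, and discarding the torus in the first case, leaves a form in $\per^{-1}(p_h)$.

\smallskip
\noindent\textbf{Patches.}
A \emph{patch} of radius $r$ is a compact translation surface with one boundary component that coincides, near its boundary, with a Euclidean disc of radius $r$. It can be substituted for any flat disc of radius $r$ in a form, and this takes the direct sum of the period homomorphisms. An example is the slit sum of a disc with a form.

Patches can be carried along isoperiodic deformations. If $L$ is a component of a fiber of $\per$, the pairs $(Y,y)$ with $Y\in L$ and $y$ a regular point of $Y$ form a connected manifold $L^\bullet$, being the complement of a divisor in the universal curve over $L$. Along a path $(Y_t,y_t)$, $t\in[0,1]$, in $L^\bullet$ there are embedded flat discs of a uniform radius around the $y_t$. Replacing them by a fixed small patch gives an isoperiodic path in higher genus. Suppose $Y_0$ carries a handle, and $y_0$ lies off its seam and off its torus. Then the handle is still carried after inserting a small enough patch. The same holds for $Y_1$.

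\begin{lemma}\label{l:patch}
Let $W$ be a plane on which $p$ is injective, with $\vol(W)\geq 0$. There are patches of genus one and arbitrarily small radius, marked by $W$, with period homomorphism $p|_W$.
\end{lemma}

\begin{proof}
If $\vol(W)>0$, take the slit sum of a disc with $\C/p(W)$.

If $\vol(W)=0$, then $p(W)$ is a subgroup of rank two of a real line. Euclid's algorithm gives a basis $u,v$ of $W$ whose periods point in the same direction and are as short as we wish. Slit a disc along a segment of period $p(u)+p(v)$. Divide one side into consecutive pieces of periods $p(u),p(v)$, divide the other side into consecutive pieces of periods $p(v),p(u)$, and glue the pieces of equal period. The result has genus one, and the two pieces become loops that form a basis of its homology. Exchanging the roles of the two sides amounts to a reflection, which changes the sign of the intersection number of these loops. So for one of the two choices this number is $u\cdot v$.
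\end{proof}

\subsection{Degeneracy}

\begin{proposition}\label{p:degeneracy}
For $g\geq2$, every component $L$ of $\per^{-1}(p)$ contains a form that carries a handle.
\end{proposition}

\begin{proof}
Call \emph{twins} two saddle connections with the same period that go from the same zero $q$ to the same zero $q'\neq q$. Suppose, for a contradiction, that no form in $L$ has twins. Choose $X\in L$ with the least number of zeros.

\smallskip
\noindent\emph{First step: $X$ has a single zero.}
Suppose not. By a small change of the relative periods we may assume that no saddle connection between distinct zeros is parallel to a non-zero absolute period. Let $\gamma$ be a shortest saddle connection between distinct zeros, and let $q$ be its origin. Consider all the segments that leave $q$ with the direction and length of $\gamma$. None returns to $q$, by the assumption on directions. None meets another zero before its end, by the choice of $\gamma$. No two have the same endpoint, for this point would be a zero and they would be twins. The Schiffer variation along all of them splits $q$ into regular points and merges their endpoints, one of which was already a zero. This lowers the number of zeros, a contradiction.

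\smallskip
\noindent\emph{Second step: zipping a cylinder.}
Let $q$ be the zero of $X$ and let $A$ be a maximal open cylinder. We may assume that its two boundary curves have no saddle connection in common. Indeed, a common saddle connection $\sigma$ is shorter than the circumference, since $g\geq2$. The parallelogram in $A$ spanned by the two copies of $\sigma$ then closes up into a cylinder bounded by two distinct saddle connections, and we replace $A$ by this cylinder.

Parametrize the boundary curves by arc length, in the same direction, as $\gamma^+,\gamma^-:[0,l]\to X$ with $\gamma^\pm(0)=q$. Let $0=t_0<\dots<t_n=l$ be the times at which at least one of them is at $q$. The $2n$ open segments $\gamma^\pm(t_i,t_{i+1})$ are disjoint and free of zeros. We now glue $\gamma^+$ to $\gamma^-$, one interval at a time. The cylinder $A$ is never cut, so $\gamma^\pm$ remain defined as its boundary curves, and the open segments that are still to be treated are not affected.

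Suppose that $\gamma^+=\gamma^-$ on $[0,t_i]$. Then $\gamma^\pm[t_i,t_{i+1}]$ are two distinct parallel segments with the same origin. Perform the Schiffer variation along their first halves. The two midpoints merge into a new zero, which is different from $\gamma^\pm(t_{i+1})$. The second halves issue from this zero. They are not twins, so their endpoints are distinct, and we can perform the Schiffer variation along them as well. Now $\gamma^+=\gamma^-$ on $[0,t_{i+1}]$.

On the last interval, however, the second halves end at $\gamma^+(l)=\gamma^+(0)=\gamma^-(0)=\gamma^-(l)$. They are twins, a contradiction.

\smallskip
\noindent\emph{Third step: from twins to a handle.}
We have shown that some form in $L$ has twins. Short Schiffer variations along the twins, at both ends, turn them into a seam. If the seam is non-separating or cuts off a torus, we are done. Otherwise shorten the slits, so that the form is obtained by inserting a small patch in a form $Y$ whose genus is at least two and less than $g$. By induction on the genus, $Y$ can be deformed isoperiodically until it carries a handle. Carrying the patch along gives the desired form in $L$.
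\end{proof}

\begin{corollary}\label{c:good}
If $g\geq4$ and $\deg p\geq 3$, every component of $\per^{-1}(p)$ contains a form that carries a good handle.
\end{corollary}

\begin{proof}
Let $X$ carry a handle $h$ that is not good, and let $Y\in\per^{-1}(p_h)$ be the form obtained by undoing the slit sum. As $Y$ is not a torus, $\deg p_h=2$. So $Y$ is a double covering of a flat torus, with $2g-4\geq 4$ critical values. Take a shortest segment joining two distinct critical values. Take also a simple arc from one of its ends to a third critical value, otherwise disjoint from the segment and from the critical values. Their preimages $c$ and $d$ are simple closed curves of period zero that cross once, and $c$ is a seam. Shorten the slits that define $X$ and translate them slightly, in parallel, so that they miss $c\cup d$. Then $c$ and $d$ persist in the deformed $X$, where they span a plane in $\ker p$. By Lemma \ref{l:basic}(3), the class of $c$ is a good handle.
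\end{proof}

\section{Isoperiodic forms with a given handle}\label{s:onehandle}

\subsection{Pairs of points with a given relative period}
For a form $Y$ of genus at least two and $z\in\C$, let $N(Y,z)$ be the space of triples $(x,y,\beta)$, where $x\neq y$ are regular points of $Y$ and $\beta\in H_1(Y,\{x,y\};\Z)$ is the class of a path from $x$ to $y$ of period $z$. One moves in $N(Y,z)$ by moving $x$ and $y$ in parallel.

This space is never empty. Near a zero there are regular points $x\neq x'$ joined by a path of period $0$. For a generic such pair, the straight segment of period $z$ from $x$ meets no zero. Its endpoint $y$ differs from at least one of $x$ and $x'$.

\begin{lemma}\label{l:pairs}
Suppose that $Y$ has simple zeros and primitive degree at least three, and that no path between two distinct zeros has period $z$. Then $N(Y,z)$ is connected.
\end{lemma}

\begin{proof}
Let $\pi:\widetilde Y\to Y$ be the covering with group $H_1(Y,\Z)$, and let $D:\widetilde Y\to\C$ be a primitive of the form. Let $\Lambda$ and $K$ be the image and the kernel of the period homomorphism on $H_1(Y,\Z)$. The space $N(Y,z)$ is a continuous image of
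\[
M=\{(x,y)\in\widetilde Y\times\widetilde Y:\ x,y\text{ regular},\ \pi(x)\neq\pi(y),\ D(y)-D(x)=z\},
\]
and we show that $M$ is connected. If $z\in\Lambda$, applying a deck transformation to $y$ reduces the problem to $z=0$. So assume that $z=0$ or $z\notin\Lambda$. Note that a parallel motion of $x$ and $y$ through regular points preserves the condition $\pi(x)\neq\pi(y)$.

Let $B$ be the countable set of critical values of $D$, and let $B'=B\cup(B-z)$. The surface $Y$ has three distinct points joined by paths with periods in $\Lambda$: take them in a fiber of $Y\to\C/\Lambda$ if $\Lambda$ is discrete, and in a small flat disc otherwise. So some fiber $D^{-1}(w)$ contains three points with distinct projections to $Y$. This is an open condition on $w$. We fix such a $w$ that lies on no line through two points of $B'$.

\smallskip
\noindent\emph{First step: a connected graph.}
Let $G$ be the graph with vertex set $D^{-1}(w)$ that has one edge for each zero $\zeta\in\widetilde Y$, joining the ends of the two lifts of $[D(\zeta),w]$ that start at $\zeta$.

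For any $u\in\widetilde Y$ the segment $[D(u),w]$ contains at most one critical value. So it has either one lift starting at $u$, or two lifts that part at a zero. Their ends lie in a single component $\kappa(u)$ of $G$. If $u_n\to u$, then lifts starting at $u_n$ subconverge to a lift starting at $u$. As $D^{-1}(w)$ is discrete, $\kappa$ is locally constant. Hence $G$ is connected. So is the analogous graph $G'$ on $D^{-1}(w+z)$.

\smallskip
\noindent\emph{Second step: moving along an edge.}
Every $(x,y)\in M$ can be joined in $M$ to a pair of vertices of $G$ and $G'$. Move it slightly so that $[D(x),w]$ misses $B'$, and then move it along this segment.

Let $(x,y)\in M$ be a pair of vertices, and let $xx'$ be the edge of $G$ given by a zero $\zeta$. Move the pair so that $D(x)$ goes straight from $w$ almost to $D(\zeta)$, turns once around $D(\zeta)$ on a very small circle, and comes back. This takes $x$ to $x'$. Let $\zeta'$ be the end of the segment of period $D(\zeta)-w$ from $y$, which meets no zero before $\zeta'$. There are two cases.
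\begin{itemize}
\item If $\zeta'$ is regular, then $y$ returns to its initial position.
\item If $\zeta'$ is a zero, then by hypothesis $\zeta'=k\zeta$ for a deck transformation $k$ of period $z$. So $z=0$, $k\in K$ and $y\in\{kx,kx'\}$. As $\pi(y)\neq\pi(x)$ we have $y=kx'$, and the motion takes $y$ to $kx$.
\end{itemize}
The same holds with the roles of $x$ and $y$ exchanged. If $z\notin\Lambda$, only the first case occurs. Then $x$ and $y$ can be moved independently in the connected graphs $G$ and $G'$, and $M$ is connected.

\smallskip
\noindent\emph{Third step: the case $z=0$.}
Now $G=G'$, and $K$ acts on $G$, freely on the vertices. Call $\pi(u)$ the \emph{colour} of a vertex $u$. The vertices of a given colour form one $K$-orbit, and there are at least three colours. The two ends of an edge have different colours, because two distinct parallel segments of $Y$ cannot end at the same regular point.

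For vertices $u,u'$ of different colours, let $\tau_{uu'}$ be the permutation of the vertices that exchanges $ku$ and $ku'$ for every $k\in K$ and fixes all the others. Let $\Gamma$ be the group generated by the $\tau_{uu'}$ for which $uu'$ is an edge. By the second step, a pair of vertices $(x,y)\in M$ is joined in $M$ to $(\tau x,\tau y)$ for each generator $\tau$, hence for each $\tau\in\Gamma$. It remains to show that $\Gamma$ is transitive on pairs of vertices of different colours.

Write $u\approx u'$ if $u$ and $u'$ have different colours and $\tau_{uu'}\in\Gamma$. For three different colours we have $\tau_{u'u''}\tau_{uu'}\tau_{u'u''}=\tau_{uu''}$. Therefore
\begin{equation}\label{e:trans}
\text{if } u\approx u'\approx u'' \text{ and the colours of } u,u'' \text{ differ, then } u\approx u''.
\end{equation}
We claim that $u\approx u'$ whenever the colours differ. Since $G$ is connected, there is a shortest chain $u=u_0\approx\dots\approx u_n=u'$. By \eqref{e:trans} it alternates between two colours. Some edge of $G$ joins a vertex of one of these two colours to a vertex $t$ of a third colour. Translating this edge by $K$, we may assume $t\approx u_0$ or $t\approx u_1$. Then \eqref{e:trans} gives $t\approx u_i$ for all $i$, and finally $u_0\approx u_n$. This proves the claim.

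The group $\Gamma$ is transitive on vertices, since $G$ is connected. Consider two pairs of vertices $(x,y)$ and $(x,y')$ in $M$. If $y$ and $y'$ have different colours, then $\tau_{yy'}\in\Gamma$ sends one pair to the other. If they have the same colour, pass through $(x,t)$ with $t$ of a third colour.
\end{proof}

\subsection{Realization and connectedness}

\begin{lemma}\label{l:realize}
Let $k\in\{1,2\}$ and let $H=\langle a_1,b_1\rangle\oplus\dots\oplus\langle a_k,b_k\rangle\oplus U$ be an orthogonal splitting with $a_i\cdot b_i=1$ and $p(a_i)=0$. If $U$ has genus at least two and $\per^{-1}(p|_U)\neq\emptyset$, then some form in $\per^{-1}(p)$ carries all the $a_i$.
\end{lemma}

\begin{proof}
Take $Y\in\per^{-1}(p|_U)$ and $(x_i,y_i,\beta_i)\in N(Y,p(b_i))$. After a small parallel motion the $2k$ points are distinct. Let $X$ be obtained from $Y$ by a slit sum, with short slits, at each pair $x_i,y_i$. Let $c_i$ be the class of the $i$-th seam. A path representing $\beta_i$ and avoiding the other pair of slits closes up into a class $\hat\beta_i$ of period $p(b_i)$. We orient the seams so that $c_i\cdot\hat\beta_j=\delta_{ij}$. If $k=2$, we add a multiple of $c_1$ to $\hat\beta_2$ to obtain $\hat\beta_1\cdot\hat\beta_2=0$.

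The orthogonal of all these classes projects isomorphically onto
\[
\langle c_1,\dots,c_k\rangle^\perp/\langle c_1,\dots,c_k\rangle=H_1(Y,\Z),
\]
preserving intersections and periods. So the marking of $Y$, together with $a_i\mapsto c_i$ and $b_i\mapsto\hat\beta_i$, defines a marking of $X$ with period $p$.
\end{proof}

\begin{proposition}\label{p:onehandle}
Let $g\geq 3$ and let $h$ be a handle of $p$.
\begin{enumerate}
\item If $\per^{-1}(p_h)$ is non-empty, then some form in $\per^{-1}(p)$ carries $h$.
\item If $h$ is good and $\per^{-1}(p_h)$ is connected, then all the forms that carry $h$ lie in one component of $\per^{-1}(p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $L=\per^{-1}(p_h)$. If $h$ is separating, the forms that carry $h$ are the slit sums of a form in $L$ with the marked torus $\C/p(h)$. The position of the slit in the torus is irrelevant. So such a form is determined by a point of $L^\bullet$ and an admissible vector $v$, and both statements follow.

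Let $h=\Z a$. Choose $b$ with $a\cdot b=1$, and identify $p_a$ with the restriction of $p$ to $U=\langle a,b\rangle^\perp$. Statement (1) is Lemma \ref{l:realize} with $k=1$. For (2), consider the space
\[
\mathcal N=\{(Y,x,y,\beta):\ Y\in L,\ (x,y,\beta)\in N(Y,p(b))\}.
\]
The projection $\mathcal N\to L$ is onto. It is open: as $y$ is regular, the equation on the period of $\beta$ can be solved for $y$ when $(Y,x)$ varies slightly. By period coordinates, the hypotheses of Lemma \ref{l:pairs} hold on a dense subset of $L$, and over this subset the fibers are connected. It follows that $\mathcal N$ is connected. Indeed, if it were the disjoint union of two non-empty open sets, their images would be open and would cover $L$. They would therefore meet in a non-empty open set, over which every fiber is disconnected.

To a point of $\mathcal N$ the construction of Lemma \ref{l:realize} associates a family of marked forms. They depend on an admissible vector $v$ and on a lift $\hat\beta$ of $\beta$ under the isomorphism $H_1(X,\Z)/\Z c\cong H_1(Y,\{x,y\};\Z)$. Every form that carries $a$ arises in this way, with $\hat\beta=m(b)$.

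Each of these families is connected. The admissible vectors form a connected set, so we only have to connect the different lifts. For short $v$, two equal flat discs around $x$ and $y$ become an annulus in $X$, which is a double covering of a disc branched over $\pm v$. Rotating $v$ through an angle $\pi$ brings back the same surface and exchanges the two branch values by a half twist. This half twist lifts to the Dehn twist along the seam \cite[Section 9.4]{FM}, which replaces $\hat\beta$ by $\hat\beta\pm c$.

Each point of $\mathcal N$ thus determines one component of $\per^{-1}(p)$. This component is locally constant on $\mathcal N$, since the same short $v$ can be used at nearby points. Hence it is constant.
\end{proof}

\section{The period map in genus two and three}\label{s:low}

\subsection{Torelli map and period fibers}\label{ss:siegel}
Let $\mathfrak S_g$ be the Siegel space, that is, the space of Lagrangian subspaces $F\subset\mathrm{Hom}(H,\C)$ on which $\vol$ is positive definite. Let $\mathcal D\subset\mathfrak S_g$ be the closed analytic subset of those $F$ that split along some non-trivial orthogonal decomposition of $H$. The Torelli map $T:\mathcal S_g\to\mathfrak S_g$ sends $(C,m)$ to the space of periods of the abelian differentials on $C$. It is holomorphic, and we use two facts about it.

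\smallskip
\noindent\emph{Torelli's theorem} \cite[Theorem 12.1]{Mil}. The fiber of $T$ through $(C,m)$ is $\{(C,m),(C,-m)\}$.

\smallskip
\noindent\emph{Theorem of Weil and Oort--Ueno} \cite{OU}. For $g=2,3$ the image of $T$ is $\mathfrak S_g\setminus\mathcal D$.

\smallskip
Following \cite{McM14}, let $\mathfrak S(p)=\{F\in\mathfrak S_g:p\in F\}$. Its elements are the sums $\C p\oplus F'$, where $F'$ is a positive Lagrangian in the symplectic orthogonal of $\C p\oplus\C\bar p$. So $\mathfrak S(p)$ is a submanifold isomorphic to $\mathfrak S_{g-1}$, and $\mathfrak S(p)\setminus\mathcal D$ is connected or empty. A differential on a given curve is determined by its periods, so $\per^{-1}(p)\cong T^{-1}(\mathfrak S(p))$.

\begin{proposition}[Haupt]\label{p:haupt}
If $g\geq2$ and $\deg p\geq 2$, then $\per^{-1}(p)\neq\emptyset$.
\end{proposition}

\begin{proof}
Let $g=2$. Since $\deg p\neq1$, the homomorphism $p$ vanishes on no plane. So an $F\in\mathfrak S(p)$ that splits along $V\oplus V^\perp$ must be $\C p|_V\oplus\C p|_{V^\perp}$. Thus $\mathfrak S(p)\cap\mathcal D$ is countable, and $\mathfrak S(p)$ meets the image of $T$. For $g\geq3$ use induction, Lemma \ref{l:exist} and Proposition \ref{p:onehandle}(1).
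\end{proof}

\subsection{Connectedness}

\begin{proposition}\label{p:low}
Theorem \ref{t:main} holds for $g=2,3$.
\end{proposition}

\begin{proof}
In these genera $T$ is a holomorphic map with finite fibers between manifolds of the same dimension, so it is open. Hence $\per^{-1}(p)\to\mathfrak S(p)\setminus\mathcal D$ is an open surjection onto a connected space. Its fibers are the orbits of the involution $\iota(C,m,\omega)=(C,-m,-\omega)$. Therefore $\per^{-1}(p)=L\cup\iota(L)$ for any component $L$, and it suffices to find a component preserved by $\iota$.

If $g=2$, the hyperelliptic involution shows that $\iota$ is the identity. If $g=3$, Lemma \ref{l:exist} gives a good handle $h$. By the genus two case and Proposition \ref{p:onehandle}, the set of forms that carry $h$ is non-empty and lies in one component. This set is preserved by $\iota$, because $\omega$ and $-\omega$ have the same seams.
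\end{proof}

\section{Connectedness of a fiber of $\per$}\label{s:connect}

In this section $g\geq4$, $\deg p\geq 3$, and we assume Theorem \ref{t:main} in genus $g-1$. By Proposition \ref{p:onehandle}, each good handle $h$ determines a component $L(h)$ of $\per^{-1}(p)$, the one containing the forms that carry $h$. We write $h\sim h'$ if $L(h)=L(h')$.

\begin{theorem}\label{t:handles}
Any two good handles of $p$ are equivalent.
\end{theorem}

\subsection{Comparing two handles through a third one}

\begin{lemma}\label{l:transport}
Let $W$ be a plane on which $p$ is injective, with $0\leq\vol(W)<\vol(p)$. The good handles of $p|_{W^\perp}$ are good handles of $p$, and they are all equivalent. If $\vol(W)>0$, they are equivalent to $W$.
\end{lemma}

\begin{proof}
Let $h,h'$ be good handles of $p'=p|_{W^\perp}$. Both $p_h$ and $p'$ have at least the volume and at least the image of $p'_h$, so they have degree at least three. Thus $h$, and likewise $h'$, is good for $p$, and $\per^{-1}(p')$ is connected. By Propositions \ref{p:haupt} and \ref{p:onehandle}(1), there are forms $Y_0,Y_1\in\per^{-1}(p')$ that carry $h$ and $h'$ respectively. Carry a small patch given by Lemma \ref{l:patch} along a path from $Y_0$ to $Y_1$, as in subsection \ref{ss:surgeries}. We obtain a path in $\per^{-1}(p)$ from a form that carries $h$ to a form that carries $h'$. If $\vol(W)>0$, every form on this path carries the good handle $W$.
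\end{proof}

\begin{lemma}\label{l:bridge}
Let $h,h'$ be good handles. If $h+h'$ has rank at most three and $p$ is injective on $P=(h+h')^\perp$, then $h\sim h'$.
\end{lemma}

\begin{proof}
The module $P$ has rank at least $2g-3\geq5$, and it contains a plane by Lemma \ref{l:basic}(1). By Lemma \ref{l:dense}(2) it contains a plane $W$ with
\[
0\leq \vol(W)<\min\{\vol(p_h),\vol(p_{h'})\}.
\]
Then $h$ and $h'$ are handles of $p|_{W^\perp}$. They are good for this homomorphism, because $p(P\cap W^\perp)$ has rank at least three. Apply Lemma \ref{l:transport}.
\end{proof}

\subsection{Proof of Theorem \ref{t:handles} for injective $p$}
All the handles of an injective homomorphism of genus at least three are separating and good. Let $V,V'$ be handles of $p$. Apply Lemma \ref{l:basic}(1) in $V^\perp$ to the projections of a basis of $V'$. This gives a plane $W=\langle u,v\rangle$ orthogonal to $V$ and $V'$.

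If $\vol(W)=0$, then $V\sim V'$ by Lemma \ref{l:transport}.

Otherwise the periods of $u$, $v$ and $u+v$ span three different real lines. So one of these three elements, say $w$, has its period outside $\ell_{V^\perp}\cup\ell_{V'^\perp}$. By Lemma \ref{l:dense}(1), $w$ lies in a handle $V_1$ of $p|_{V^\perp}$ and in a handle $V_1'$ of $p|_{V'^\perp}$. Lemma \ref{l:transport} gives $V\sim V_1$ and $V'\sim V_1'$, and Lemma \ref{l:bridge} gives $V_1\sim V_1'$. \qed

\subsection{Proof of Theorem \ref{t:handles} for non-injective $p$}\

\smallskip
\noindent\emph{Step 1: every good separating handle $V$ is equivalent to a good non-separating one.}
If $p|_{V^\perp}$ is not injective, it has a good non-separating handle by Lemma \ref{l:exist}, and Lemma \ref{l:transport} applies with $W=V$. If $p|_{V^\perp}$ is injective, take a good non-separating handle $a$ of $p$, again by Lemma \ref{l:exist}. Then $V\sim a$ by Lemma \ref{l:bridge}.

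\smallskip
\noindent\emph{Step 2: good non-separating handles $a,a'$ with $a\cdot a'=0$ are equivalent.}
We may assume $a'\neq\pm a$. Then $a$ and $a'$ lie in a primitive isotropic submodule $I\subset\ker p$ of rank two. Let $p_I$ be the homomorphism induced on $I^\perp/I$. It has genus $g-2\geq 2$ and the same volume as $p$.

Suppose first that $\deg p_I=1$. By Lemma \ref{l:basic}(2), $\ker p_I$ contains a plane, which lifts to a plane $W\subset I^\perp\cap\ker p$. Let $w\in W$ be primitive; it is good by Lemma \ref{l:basic}(3). Choose an orthogonal splitting $H=\langle a,b\rangle\oplus W\oplus U$. The restriction $p|_U$ has the same volume and image as $p_a$. By Proposition \ref{p:haupt} and Lemma \ref{l:realize}, some form carries both $a$ and $w$. So $a\sim w$, and likewise $a'\sim w$.

Suppose now that $\deg p_I\geq2$. Consider the graph whose vertices are the primitive elements of $I$ up to sign, two of them being adjacent when they form a basis of $I$. It is connected, by Euclid's algorithm. By Proposition \ref{p:haupt} and Lemma \ref{l:realize}, two adjacent vertices are carried by a common form. So it suffices to join $a$ to $a'$ through good vertices.

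For any vertex $c$, the homomorphism $p_c$ has the same volume as $p_I$, and its image contains that of $p_I$. If $c$ is not good, this forces $\deg p_I=2$ and $p(c^\perp)=p(I^\perp)$. Two such vertices $c,c'$ cannot be adjacent, since $H=c^\perp+c'^\perp$ would then give $\deg p=2$. So all the neighbours of such a vertex $c$ are good. They are the elements $c'+nc$, $n\in\Z$, where $c'$ is one of them, and consecutive ones are adjacent. A path from $a$ to $a'$ can therefore be diverted around each vertex that is not good.

\smallskip
\noindent\emph{Step 3: any two good non-separating handles $a,a'$ are equivalent.}
If $p$ is injective on $\langle a,a'\rangle^\perp$, use Lemma \ref{l:bridge}. Otherwise take a primitive $c\in\ker p$ orthogonal to $a$ and $a'$. If $c$ is good, then $a\sim c\sim a'$ by Step 2.

If $c$ is not good, then $p_c$ has finite degree and genus $g-1\geq3$. By Lemma \ref{l:basic}(2) there is a plane $W\subset c^\perp\cap\ker p$. Its primitive elements are good, and we can choose two of them, $w$ and $w'$, with $a\cdot w=a'\cdot w'=0$. The restriction $p|_{W^\perp}$ has the same degree as $p$ and vanishes on $c$. By Lemma \ref{l:exist} it has a good non-separating handle $e$, which is then good for $p$. By Step 2,
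\[
a\sim w\sim e\sim w'\sim a'.
\]
Steps 1 and 3 prove Theorem \ref{t:handles}. \qed

\subsection{Proof of Theorem \ref{t:main}}
The fiber is non-empty by Proposition \ref{p:haupt}, and it is connected for $g=2,3$ by Proposition \ref{p:low}. Let $g\geq 4$ and assume the theorem in genus $g-1$. By Corollary \ref{c:good}, every component of $\per^{-1}(p)$ equals $L(h)$ for some good handle $h$. By Theorem \ref{t:handles}, all these components coincide. \qed

\end{document}
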